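\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\qat}{\mathcal{Q}}

\title{Avoshifts with few signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo proved that a subshift on a polycyclic group which is avo for all inductive intervals is of finite type, and that its language, inclusions, projective subdynamics and avofactors can be computed. In Hirsch length $d$, inductive intervals come with $2^d$ sign vectors, and it was left open what remains with only one. We show that two opposite sign vectors give all of these conclusions on $\Z^d$ and on nilpotent groups, and that three suffice on every virtually polycyclic group, for a suitable subnormal series. One sign vector already gives finite type, a decidable language, and algorithms for emptiness and avofactors, but when $d \geq 3$ the language is not computable uniformly. Finally, for every virtually polycyclic group and series, we determine exactly the sets of sign vectors for which the whole of Salo's theorem holds, including recursive enumerability of the class.
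\end{abstract}

\section{Introduction}

Let $G$ be a group and $\Sigma$ a finite alphabet. A \emph{subshift of finite type}, or \emph{SFT}, consists of the points of $\Sigma^G$ that avoid finitely many given patterns. Already on $\Z^2$, no algorithm can read off from these patterns whether there are any such points \cite{Be66}, so one looks for hypotheses under which the basic questions become decidable. The classical example is that of group shifts \cite{KiSc88,Sc95,BeKa24}.

Salo \cite{Sa24} found a combinatorial hypothesis that accounts for the algorithmic properties of group shifts. A subshift is \emph{avo} for a set $C \subset G \setminus \{e\}$ if the symbols by which a valid configuration on $C$ can be continued to $e$ depend only on a fixed finite part of it. The sets used in \cite{Sa24} are the \emph{inductive intervals}. In $\Z^d$, choose intervals $I_k = s_k \cdot [1, m_k]$, with $s_k = \pm 1$ and $0 \leq m_k \leq \infty$, and take the nonzero vectors whose last nonzero coordinate, say the $k$th, lies in $I_k$. We call $s = (s_k)_k$ the \emph{sign vector}. The construction makes sense along a subnormal series $1 = H_0 \lhd \cdots \lhd H_n = G$ of any virtually polycyclic group. There is one sign for each infinite cyclic factor, or \emph{infinite axis}, and we write $d$ for the number of these.

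For a nonempty set $S$ of sign vectors, an \emph{$S$-avoshift} is a subshift that is avo for all inductive intervals with sign vector in $S$. Consider the following statements about $S$-avoshifts $X$, where the algorithms receive forbidden patterns for $X$.
\begin{itemize}
\item[(1)] $X$ is an SFT.
\item[(2)] The language of $X$ is decidable, uniformly in $X$.
\item[(3)] Given also an SFT $Y$, it is decidable whether $X \subset Y$.
\item[(4)] Forbidden patterns for the restrictions $X|H_k$ are computable.
\item[(5)] Forbidden patterns for avofactors of $X$ are computable.
\item[(6)] One can compute a finite set of forbidden patterns that defines $X$ on all inductive intervals with sign vector in $S$.
\item[(7)] It is semidecidable whether a given SFT is an $S$-avoshift.
\end{itemize}

The main theorem of \cite{Sa24} is that (1)--(7) hold on polycyclic groups when all inductive intervals are used. In \cite[Section~10.2]{Sa24}, Salo proposes using a single sign vector, which would cover for instance the spacetime subshifts of surjective cellular automata. He indicates that (1) extends to this case, and leaves the decidability theory open. The sequel \cite{Sa25} goes in the other direction, and draws dynamical conclusions on $\Z^d$ from the avo property for all convex sets.

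We determine how far the hypothesis can be weakened. With one sign vector we have the following.

\begin{theorem}
\label{thm:One}
Let $G$ be virtually polycyclic and let $S = \{s\}$. Every $S$-avoshift $X$ is an SFT with decidable language, and a single finite set of forbidden patterns defines it on all the $H_k$ and on all inductive intervals with sign vector $s$. Emptiness of $S$-avoshifts is decidable, and (5) holds.
\end{theorem}

Our main positive result is that the uniform algorithms need very little more. Call an infinite axis \emph{high} if it is not one of the first two infinite axes.

\begin{theorem}
\label{thm:Main}
Let $G$ be virtually polycyclic. Statements (1)--(5) hold
\begin{itemize}
\item for any two opposite sign vectors, if the series is central (for example on $\Z^d$),
\item for a set of at most three sign vectors, if the series is suitably chosen, and
\item for a set of at most $d+1$ sign vectors, whatever the series.
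\end{itemize}
If all vectors of $S$ have the same sign on some high axis, then each of (2), (3), (4) and (6) fails. For a central series this is the only obstruction: (1)--(5) hold if and only if both signs occur in $S$ on every high axis.
\end{theorem}

For the full list of seven statements we have a complete answer. Call an infinite axis $k$ \emph{free} if $H_{k-1}$ has a cyclic subgroup of finite index (possibly trivial) that is normal in $G$. The first infinite axis is always free, and high axes never are. The second is free, for instance, when all the $H_k$ are normal in $G$.

\begin{theorem}
\label{thm:Full}
For every virtually polycyclic group, every series and every $S$, the following are equivalent:
\begin{itemize}
\item all of (1)--(7) hold,
\item (7) holds,
\item every assignment of signs to the non-free infinite axes extends to a vector in $S$.
\end{itemize}
\end{theorem}

In particular, on a group with all axes infinite, the one-sided version of Salo's theorem is true exactly when $d \leq 2$. For $d \geq 3$, precisely (1) and (5) survive.

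Two basic tools are adapted from \cite{Sa24}: the well-quasi-order argument in Lemma~\ref{lem:Exact}, and the search for forbidden patterns that always permit one more symbol (Lemma~\ref{lem:Certificate}). There, such patterns allow one to fill in the whole group cell by cell. With few signs this is impossible. We instead extend a pattern along one axis at a time, separately in the two directions and at the cost of a computable margin, and glue the results. The negative results use signals that detect distant tiling errors, in the spirit of constructions of Kari and Lukkarila \cite{KaLu09}. Remaining questions are listed in Section~\ref{sec:Discussion}.

\section{Definitions}

The shift action is $(gx)_h = x_{g^{-1}h}$. A \emph{configuration} is an element of $\Sigma^D$ with $D \subset G$. It is a \emph{pattern} if $D$ is finite (possibly empty), and a \emph{point} if $D = G$. We write $x|C$ for restriction, $x \sqcup y$ for the union of configurations, and $\ball_r$ for the $r$-ball of a word metric. A configuration on $D$ is \emph{valid} for a subshift $X$ if it lies in $X|D$. The valid patterns form the \emph{language}.

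Given a finite set $\qat$ of patterns, a configuration is \emph{legal} if no translate of a pattern of $\qat$ occurs in it. We say $\qat$ \emph{defines $X$ on $D$} if legal and valid configurations on $D$ coincide, and omit $D$ when it is $G$. A \emph{reach} of $\qat$ is a finite set $B \ni e$ containing $E^{-1}E$ for the domain $E$ of each pattern of $\qat$. Thus an occurrence that meets a set $F$ lies inside $FB$.

We use the following standard facts. Subgroups of a virtually polycyclic group are finitely generated, and the word problem is decidable. By Mal'cev's theorem, there is a torsion-free normal subgroup of finite index with nilpotent commutator subgroup \cite{Se83}. By compactness, inclusion of SFTs and invalidity of a pattern in an SFT are semidecidable. Inclusion of sofic $\Z$-subshifts is decidable \cite{LiMa21}.

\subsection{Inductive intervals}

Fix a series $1 = H_0 \lhd H_1 \lhd \cdots \lhd H_n = G$ whose factors are nontrivial and either finite or infinite cyclic. Let $\pi_k : H_k \to H_k/H_{k-1}$ be the projections. The indices $k \geq 1$ are the \emph{axes}, and $i_1 < \cdots < i_d$ are those with infinite factor. For an infinite axis, identify the factor with $\Z$ and pick $t_k$ with $\pi_k(t_k) = 1$. For a finite axis, fix an enumeration $u_1 = 1, u_2, \ldots$ of the factor. The series is \emph{central} if $[G, H_k] \subset H_{k-1}$ for all $k$. These data and $S$ are fixed in all algorithms.

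A \emph{sign vector} $s$ assigns $s_k = \pm 1$ to each infinite axis. Its \emph{axis intervals} are the sets $s_k \cdot [1,m] \subset \Z$ with $0 \leq m \leq \infty$ on an infinite axis, and the sets $u_l^{-1}\{u_1, \ldots, u_{l-1}\}$ on a finite axis.

\begin{definition}
An \emph{$s$-interval} is a set $C = \bigcup_k \pi_k^{-1}(I_k)$, where the $I_k$ are axis intervals for $s$. It is \emph{above $k$} if $C \cap H_k = \emptyset$.
\end{definition}

For finite cyclic factors with their usual enumeration, these are among the inductive intervals of \cite{Sa24}; we only ever use one orientation on finite axes. If $C$ is above $k$, then $hC = C$ for $h \in H_k$. Every sequence of $s$-intervals has an increasing subsequence whose union is an $s$-interval: make the $I_k$ constant on finite axes, and their lengths nondecreasing on infinite ones.

A \emph{sweep} on axis $k$ is a finite sequence $A_1, \ldots, A_p$ of left cosets of $H_{k-1}$ such that, for $g \in A_q$, the set $g^{-1}(A_1 \cup \cdots \cup A_{q-1})$ is $\pi_k^{-1}(I)$ for an axis interval $I$. Every finite subset of $H_k$ is covered by a sweep, and every finite subset of $\pi_k^{-1}(I)$ is covered by a sweep inside $\pi_k^{-1}(I)$. To see this, list consecutive cosets in direction $-s_k$, or follow a translate of the enumeration.

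\begin{definition}
A subshift $X$ is \emph{avo} for $C \not\ni e$ if there is a finite \emph{determining set} $W \subset G$ such that $x|C \sqcup x'|\{e\}$ is valid whenever $x, x' \in X$ agree on $C \cap W$. It is an \emph{$S$-avoshift} if it is avo for all $s$-intervals with $s \in S$.
\end{definition}

\section{Signed avoshifts and basic properties}

Call a finite set $\qat$ \emph{$S$-exact} for $X$ if it defines $X$ on $C$ and on $C \cup H_k$, for all $s \in S$, all $0 \leq k \leq n$ and all $s$-intervals $C$ above $k$. Taking $C = \emptyset$, it then defines $X$ on every $H_k$, including $G$.

\begin{lemma}
\label{lem:Exact}
$X$ is an $S$-avoshift if and only if it has an $S$-exact set of forbidden patterns.
\end{lemma}

\begin{proof}
If $\qat$ defines $X$ on $C \cup \{e\}$, then a reach of $\qat$ is determining for $C$.

Conversely, let $X$ be an $S$-avoshift. Some ball $W$ is determining for all the intervals at once. Otherwise there are $s \in S$ and $s$-intervals $C_r$ for which $\ball_r$ is not determining. Along a subsequence they increase to an $s$-interval $C$, which has a determining set $W'$. For large $r$ we have $C \cap W' \subset C_r \cap \ball_r$ and $C_r \subset C$, so $\ball_r$ is determining for $C_r$ after all.

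Let $\qat$ be the set of invalid patterns with domain inside $W$. We show by induction on $k$ that
\begin{equation}
\label{eq:Step}
\text{$C$ above $k$, \ $x$ legal on $C \cup H_k$, \ $x|C$ valid} \implies \text{$x$ valid.}
\end{equation}
For $k = 0$, the restriction of $x$ to $(C \cap W) \cup \{e\}$ is valid by the choice of $\qat$, and $W$ is determining. For $k > 0$, take a sweep $A_1, \ldots, A_p$ in $H_k$. For $g \in A_q$, the set $g^{-1}(C \cup A_1 \cup \cdots \cup A_{q-1})$ is an $s$-interval above $k-1$. So validity passes from $C$ to $C \cup A_1 \cup \cdots \cup A_p$, one coset at a time. Compactness gives \eqref{eq:Step}.

Now let $x$ be legal on an $s$-interval. Then the empty pattern is legal, hence valid. Add the sets $\pi_k^{-1}(I_k)$ for $k = n, n-1, \ldots, 1$. Validity is kept at each stage, by \eqref{eq:Step} applied along sweeps inside $\pi_k^{-1}(I_k)$ and by compactness. So $x$ is valid, and together with \eqref{eq:Step} this gives exactness.
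\end{proof}

To decide the language we need finite sets on which $\qat$ defines $X$. In $\Z^2$, trapezoids will do. The general construction is as follows.

\begin{lemma}
\label{lem:Pyramid}
Let $k \leq j$, and suppose $H_k$ has a subgroup $N$ of finite index that is normal in $H_j$. Given $s$ and finite sets $B \subset G$ and $F \subset H_j$, one can compute distinct cosets $c_l = g_lH_k \subset H_j$, $1 \leq l \leq m$, which cover $F$ and satisfy
\[ g_lC_l \cap c_lB \;\subset\; c_1 \cup \cdots \cup c_{l-1} \;\subset\; g_lC_l \]
for some $s$-intervals $C_l \subset H_j$ above $k$.
\end{lemma}

We call this sequence, or its union, a \emph{pyramid} of $H_k$-cosets.

\begin{proof}
We use induction on $j$. For $j = k$, take the single coset. For $j > k$, cover $F$ by a sweep $A_1, \ldots, A_p$ on axis $j$. For $q = p, p-1, \ldots, 1$, choose a translated pyramid $K_q \subset A_q$ covering
\[ A_q \cap (F \cup K_{q+1}B \cup \cdots \cup K_pB). \]
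This is possible because the set lies in finitely many cosets of $N$. Concatenate $K_1, \ldots, K_p$. For a coset $c = gH_k$ of $K_q$, enlarge its interval by $g^{-1}(A_1 \cup \cdots \cup A_{q-1})$. The required inclusions hold because $cB \cap A_{q'} \subset K_{q'} \subset A_{q'}$ for $q' < q$.
\end{proof}

\begin{lemma}
\label{lem:OnPyramid}
If $\qat$ is $\{s\}$-exact for $X$ and has reach $B$, then it defines $X$ on every pyramid for $s$ and $B$. In particular, the language of $X$ can be computed from $\qat$.
\end{lemma}

\begin{proof}
Let $x$ be legal on the pyramid. Suppose inductively that it agrees with some $z \in X$ on $c_1 \cup \cdots \cup c_{l-1}$. The configuration $z|g_lC_l \sqcup x|c_l$ is legal, since an occurrence meeting $c_l$ would be an occurrence in $x$. By exactness it is valid, which completes the induction. A pattern on $F$ is therefore valid if and only if it extends legally to a pyramid of $H_0$-cosets covering $F$, and this is a finite set.
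\end{proof}

\section{Decidability results}
\label{sec:Decidability}

\subsection{Certificates}

\begin{definition}
A finite set $\qat$ with a reach $B$ is an \emph{$S$-certificate} if, for every $s \in S$ and every $s$-interval $C$, each legal pattern on $C \cap B$ has a legal extension to $e$.
\end{definition}

This is a decidable property of the pair $(\qat, B)$.

\begin{lemma}
\label{lem:Certificate}
If $\qat$ is $S$-exact for $X$, then $(\qat, \ball_r)$ is an $S$-certificate for large $r$.
\end{lemma}

\begin{proof}
Otherwise, for some $s \in S$ and arbitrarily large $r$, there are $s$-intervals $C_r$ and legal patterns $x_r$ on $C_r \cap \ball_r$ without a legal extension. Along a subsequence, the $C_r$ increase to an $s$-interval $C$ and the $x_r$ converge to a legal configuration on $C$. This is valid, so it extends legally by some symbol. The same symbol extends $x_r$ for large $r$.
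\end{proof}

Hence, given an $S$-avoshift $X$, exhaustive search finds an $S$-certificate $(\qat, B)$ such that $\qat$ defines $X$. The set $\qat$ that is found need not be exact.

Say that $D \subset G$ \emph{supports} the coset $c = gH_k$ (for $s$) if $D \cap cB = gC \cap cB$ for some $s$-interval $C$ above $k$.

\begin{lemma}
\label{lem:Fill}
Let $(\qat, B)$ be an $S$-certificate. If $D$ supports $c = gH_k$ for some $s \in S$, then every legal configuration on $D$ extends legally to $D \cup c$.
\end{lemma}

\begin{proof}
For $k = 0$ this follows from the definition, since occurrences containing $g$ lie in $gB$. For $k > 0$ and a sweep $A_1, \ldots, A_p$ in $c$, the set $D \cup A_1 \cup \cdots \cup A_{q-1}$ supports $A_q$. By induction we can extend over every such sweep, and by compactness over $c$.
\end{proof}

\subsection{Computing the language}

Call a block of consecutive axes $(i, j]$ \emph{central} if $H_i, \ldots, H_j$ are normal in $H_j$, and $H_j$ acts trivially by conjugation on the infinite factors of the block. A single axis is always a central block.

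\begin{definition}
$S$ is \emph{balanced} if there are a partition of the axes into central blocks and a vector $s \in S$ with the following property. For every infinite axis $k$, some vector of $S$ differs from $s$ at $k$, and agrees with $s$ on all blocks after the block of $k$.
\end{definition}

\begin{proposition}
\label{prop:Balanced}
If $S$ is balanced, then (2), (3) and (4) hold.
\end{proposition}

The main step is the following lemma, in which $(\qat, B)$ is an $S$-certificate.

\begin{lemma}
\label{lem:Glue}
Let $k$ be an axis in a central block $(i,j]$, and let $s \in S$. If $k$ is infinite, assume some vector of $S$ differs from $s$ at $k$ and agrees with it on the axes after $j$. From a finite set $F \subset H_j$ one can compute a finite set $F'$, with $F \subset F' \subset H_j$, such that the following holds. If $D$ supports $H_j$ for $s$ and $x$ is legal on $D \cup H_{k-1}F'$, then $x|(D \cup H_{k-1}F)$ extends legally to $D \cup H_kF$.
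\end{lemma}

\begin{proof}
If $k$ is finite, choose $F'$ with $H_{k-1}F' = H_kF$. Otherwise take $s^+, s^- \in S$ agreeing with $s$ after $j$, with $s^+_k = -1$ and $s^-_k = 1$. Let $K^\pm \subset H_j$ be pyramids of $H_k$-cosets for $s^\pm$ covering $F$, each with at most $m$ cosets.

Choose a representative $g_c$ in every coset $c$ of $K^+ \cup K^-$, and define a height by $\ell(g_ch) = \pi_k(h)$ for $h \in H_k$. If $b \in B$ and $g_chb \in K^+ \cup K^-$, then $b \in H_j$, and centrality gives
\[ \ell(g_chb) = \ell(g_cb \cdot b^{-1}hb) = \ell(g_cb) + \pi_k(h). \]
So we can compute $\delta \geq 0$ with $|\ell(gb) - \ell(g)| \leq \delta$ whenever $b \in B$ and both heights are defined. Take $R \geq \delta$ bounding $|\ell|$ on $F$, and choose $F' \supset F$ with
\[ H_{k-1}F' = \{g \in K^+ \cup K^- : |\ell(g)| \leq R + m\delta\}. \]

We build a legal configuration $x^+$ on $D \cup \{g \in K^+ : \ell(g) \geq -R\}$. Start from $x|D$ and treat the cosets $c_1, c_2, \ldots$ of $K^+$ in order. On $c_l$, first copy $x$ at the heights in $[-R, R + (m-l)\delta]$. This is legal: an occurrence meeting the new cells only sees heights up to $R + (m-l+1)\delta$ in the earlier cosets, and there we have copied $x$.

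Then add the $H_{k-1}$-cosets of $c_l$ at the greater heights, in increasing order. Let $c = gH_{k-1}$ be the next one. All heights in $cB$ exceed $-R$, so within $cB$ the earlier cosets $c_1, \ldots, c_{l-1}$ are completely filled, and they coincide there with $gC_l$. The filled part of $c_l$ is $g\pi_k^{-1}([-r,-1])$ for some $r$. As $D$ supports $H_j$ for $s^+$, the current domain supports $c$ for $s^+$, and Lemma~\ref{lem:Fill} applies.

Symmetrically, build $x^-$ on $D \cup \{g \in K^- : \ell(g) \leq R\}$. Both configurations agree with $x$ on $D$ and at the heights in $[-R,R]$, so their restrictions glue to a configuration on $D \cup H_kF$. An occurrence cannot contain both a height above $R$ and a height below $-R$. Thus the glued configuration is legal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Balanced}]
Find an $S$-certificate $(\qat, B)$ such that $\qat$ defines $X$. Let $s$ be as in the definition of balance. We prove the following for $j = 0$ and for each last axis $j$ of a block.
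\begin{quote}
$(E_j)$ From a finite $F \subset H_j$ one can compute a finite $\hat F$, with $F \subset \hat F \subset H_j$, such that if $D$ supports $H_j$ for $s$ and $x$ is legal on $D \cup \hat F$, then $x|(D \cup F)$ extends legally to $D \cup H_j$.
\end{quote}
For $j = 0$ take $\hat F = \{e\}$. Let $(i,j]$ be a block and assume $(E_i)$. By translation, it applies in every coset of $H_i$.

We may assume $F \neq \emptyset$, so that $H_jF = H_j$. Applying Lemma~\ref{lem:Glue} for $k = j, j-1, \ldots, i+1$ enlarges $F$, and reduces the task to extending $x|(D \cup F)$ to $D \cup H_iF$. Take a pyramid $c_1, \ldots, c_m$ of $H_i$-cosets for $s$ covering $F$. For $l = m, \ldots, 1$ put
\[ F_l = c_l \cap (F \cup \hat F_{l+1}B \cup \cdots \cup \hat F_mB), \]
and let $\hat F_l \subset c_l$ be given by $(E_i)$. Set $\hat F = \bigcup_l \hat F_l$, and let $x$ be legal on $D \cup \hat F$.

Suppose we have a legal configuration on $D \cup c_1 \cup \cdots \cup c_{l-1}$ that agrees with $x$ on $D \cup F_1 \cup \cdots \cup F_{l-1}$. Its domain supports $c_l$. Adjoining $x|\hat F_l$ keeps it legal, because an occurrence meeting $\hat F_l$ would be an occurrence in $x$. By $(E_i)$ we can fill $c_l$ while keeping $x|F_l$. After $m$ steps we have proved $(E_j)$.

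By $(E_n)$ with $D = \emptyset$, a pattern on $F$ is valid if and only if it extends legally to $\hat F$. This gives (2). It also gives (3), since $X \subset Y$ means that no forbidden pattern of $Y$ is valid for $X$.

For (4), note that a legal configuration on $H_{k-1}$ extends legally to $H_k$ by Lemma~\ref{lem:Fill}. On a finite axis we follow the enumeration. On an infinite axis both signs occur in $S$, so cosets can be added at either end. Hence $\qat$ defines $X$ on every $H_k$, and we output the translates of its patterns that fit in $H_k$, up to $H_k$-translation.
\end{proof}

\subsection{Free axes}

On a free axis, automata theory can replace a missing sign.

\begin{proposition}
\label{prop:Recognize}
Suppose $S$ realizes every assignment of signs to the non-free infinite axes. There is an algorithm which, given an SFT $X$, halts if and only if $X$ is an $S$-avoshift, and then outputs an $S$-exact set.
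\end{proposition}

\begin{proof}
Let $(\qat, B)$ be an $S$-certificate such that $\qat$ defines $X$. For a free axis $k$, consider the following condition.
\begin{quote}
$(R_k)$ Let $s \in S$, let $C$ be an $s$-interval above $k$, and let $1 \leq m \leq \infty$. Every legal configuration on $C \cup \pi_k^{-1}(-s_k \cdot [1,m])$ which is valid on $C$ extends legally to $H_{k-1}$.
\end{quote}
Let $r \geq 1$ bound $|\pi_k|$ on $B \cap H_k$. It is enough to consider $m \leq r$, as further cosets do not meet $H_{k-1}B$. For such $m$ the domain is a translate of an $s$-interval, so $(R_k)$ holds if $\qat$ is exact.

Conversely, suppose $(R_k)$ holds on all free axes. We show by descending induction on $k$ that legal configurations on $C \cup H_k$, with $C$ above $k$, are valid. By Lemma~\ref{lem:Fill}, the same then holds on $C$, so $\qat$ is exact. The case $k = n$ is clear. For the step from $k$ to $k-1$, we must extend a legal configuration on $C \cup \pi_k^{-1}(I_k) \cup H_{k-1}$ to $C \cup H_k$. Lemma~\ref{lem:Fill} for $s$ adds all remaining cosets if $k$ is finite, and those in direction $-s_k$ if $k$ is infinite. For the other direction on a non-free axis, use a vector of $S$ that differs from $s$ at $k$ and agrees with it afterwards. On a free axis use $(R_k)$, noting that the restriction to $C$ is valid by induction.

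It remains to verify $(R_k)$ effectively. Put $U = \pi_k^{-1}([-r,r])B$. Only the cells of $U$ matter in $(R_k)$, so $X$ enters only through $X|U$. There are finitely many sets $C \cap U$, since $C \cap B$ determines them. Let $\Omega_R$ be the set of legal configurations on $U\ball_R$. Replacing $X|U$ by its superset $\Omega_R|U$ gives a condition that implies $(R_k)$.

This stronger condition is decidable. Indeed, let $N \leq H_{k-1}$ be cyclic, of finite index and normal in $G$. All sets involved are finite unions of $N$-cosets, so the condition is a finite list of inclusions between finite sets, or between sofic $N$-subshifts. If $\qat$ is exact, then $\Omega_R|U = X|U$ for large $R$, by Lemma~\ref{lem:OnPyramid} for a pyramid of $H_{k-1}$-cosets covering $U$.

The algorithm searches for a certificate defining $X$ and an $R$ for which the stronger conditions hold. By Lemmas~\ref{lem:Exact} and~\ref{lem:Certificate}, it succeeds precisely on $S$-avoshifts.
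\end{proof}

\begin{proposition}
\label{prop:Central}
If the series is central and both signs occur in $S$ on every high axis, then (2), (3) and (4) hold.
\end{proposition}

\begin{proof}
The first two infinite axes are free. So for $d \leq 2$, Proposition~\ref{prop:Recognize} and Lemma~\ref{lem:OnPyramid} suffice. Let $d \geq 3$, put $H = H_{i_2}$, and find a certificate defining $X$. As in Proposition~\ref{prop:Balanced}, it defines $X$ on $H_k$ for $k \geq i_2$. The smaller $H_k$ are handled by Proposition~\ref{prop:Recognize} applied to $X|H$, which is an avoshift for the restricted sign vectors. This gives (4).

For (2), and hence (3), it suffices to semidecide validity of a pattern $P$ on $F \neq \emptyset$. Apply Lemma~\ref{lem:Glue} with $j = n$ and $D = \emptyset$ to all axes $k > i_2$. We get a finite $F' \supset F$ such that $P$ is valid if and only if it extends legally to $HF'$.

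Choose a subgroup $\langle f_1, f_2 \rangle \cong \Z^2$ of finite index in $H$, with $\langle f_1 \rangle \leq H_{i_2-1}$ normal in $G$. The legal configurations on $HF'$ form a $\Z^2$-SFT, with rows in direction $f_1$. Take $m \geq 2$ such that $P$ and each forbidden pattern of this SFT fit in $m$ rows. Search for a sofic $\Z$-subshift $T$ of legal strips of $m$ rows, such that $P$ occurs in $T$, and such that deleting the top row and deleting the bottom row give the same set of strips. These conditions are decidable.

If $T$ exists, a strip containing $P$ can be continued indefinitely up and down, so $P$ is valid. Conversely, if $P$ is valid, the strips of points of $X$ form such a $T$. They are sofic because a strip lies in a pyramid $K$ of $H_{i_2-1}$-cosets, and $X|K$ is an SFT for $\langle f_1 \rangle$ by Lemmas~\ref{lem:Exact} and~\ref{lem:OnPyramid}.
\end{proof}

\section{Avofactors}

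Call a factor map $f : X \to Y \subset \Delta^G$ \emph{$s$-avo} if every $s$-interval $C$ has a finite set $W$ with the following property. Whenever $x, x' \in X$ agree on $C \cap W$ and their images agree on $W$, the configuration $x|C \sqcup x'|\{e\}$ extends to a preimage of $f(x)$. The avofactors of \cite{Sa24} satisfy this, and in addition $X$ and $Y$ are avoshifts there. The next result, which implies (5), needs neither of these extra assumptions. It is analogous to Yoo's theorem that right continuing factors of $\Z$-SFTs are SFTs \cite{Yo13}.

\begin{proposition}
\label{prop:Factor}
If $X$ is an SFT and $f : X \to Y$ is $s$-avo for one sign vector $s$, then $Y$ is an SFT, and forbidden patterns for it can be computed from $X$ and a local rule of $f$.
\end{proposition}

\begin{proof}
We use forbidden pairs $(P, P')$, where $P' \in \Delta^W$ for a ball $W$, and $P$ is a pattern over $\Sigma$ with domain inside $W$. Given a finite set $\qat$ of these and $y \in \Delta^G$, a configuration $x$ is \emph{legal over $y$} if no translate of a pair occurs in $(x,y)$. It is \emph{valid over $y$} if it extends to a preimage of $y$.

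For a finite $B \supset W^{-1}W$, let $Y(\qat,B)$ be the set of $y$ such that, over every translate of $y$, the empty configuration is legal and the extension property of an $\{s\}$-certificate holds. These are local conditions on $y$, so $Y(\qat,B)$ is an SFT computable from $(\qat,B)$. We search for $(\qat,B)$ such that
\begin{itemize}
\item the SFT defined by $\qat$ is contained in the graph of $f$, and
\item $f(X) \subset Y(\qat,B)$.
\end{itemize}
Both conditions are semidecidable. The proof of Lemma~\ref{lem:Fill} works over any fixed $y \in Y(\qat,B)$, and gives a point that is legal over $y$. So the two conditions imply $Y = Y(\qat,B)$.

We check that the search succeeds. The subsequence argument of Lemma~\ref{lem:Exact} gives one ball $W$ that works in the definition of $s$-avo for all $C$. Enlarge it to contain the domains of forbidden patterns for the graph of $f$. Let $\qat$ consist of all pairs that do not extend to a point of the graph. Then the first condition holds.

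Let $y \in Y$, so that the empty configuration is valid over $y$. The case $k = 0$ of \eqref{eq:Step} over $y$ is the $s$-avo property. The rest of that proof uses only translation and compactness, so on $s$-intervals, legal over $y$ implies valid over $y$. Finally, repeat the proof of Lemma~\ref{lem:Certificate} with $x_r$ legal over $y_r \in Y$, passing to a subsequence where $y_r$ also converges. This shows $Y \subset Y(\qat, \ball_r)$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:One}]
Combine Lemmas~\ref{lem:Exact} and~\ref{lem:OnPyramid} with Proposition~\ref{prop:Factor}. For emptiness, apply the proposition to the map that replaces all symbols by one symbol.
\end{proof}

\section{Undecidability results}

\subsection{An avoshift that detects errors}

A \emph{rule} is a local condition on $\tau \in T^{\Z^2}$, for a nonempty alphabet $T$, which at a cell involves only the row of that cell and the row below. Wang tile sets are examples. Fix a rule and an integer $L \geq 1$, and put $p = (L,3)$ and $q = (-L,3)$. For an arbitrary $\tau$, call $v$ a \emph{mirror} if the rule fails at $v + (0,2)$. Let $Y$ be the SFT of all $(\tau, \alpha, \beta)$, with $\alpha$ and $\beta$ binary, such that
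\begin{equation}
\label{eq:Signals}
(\alpha_{v+p}, \beta_{v+q}) = \begin{cases} (\beta_v, \alpha_v) & \text{if $v$ is a mirror,} \\ (\alpha_v, \beta_v) & \text{otherwise.} \end{cases}
\end{equation}
A cell is \emph{good} if $(\alpha_v, \beta_v) = (0,1)$, and \emph{calm} if it is good and not a mirror. Any $\tau$ that obeys the rule everywhere gives an everywhere good point of $Y$.

\begin{lemma}
\label{lem:Mirror}
$Y$ is nonempty and avo for all inductive intervals of $\Z^2$. A cell $v$ is calm if $v$ and $v+p$ are good, or if $v-p$ and $v+q$ are calm, or if $v-q$ and $v+p$ are calm.
\end{lemma}

\begin{proof}
For fixed $\tau$, the equations say that the bits are constant along disjoint bi-infinite trajectories, which rise three rows at each step. Let $D = C \cup \{0\}$ for an inductive interval $C$. Any row strictly between two rows meeting $D$ is contained in $D$. So a trajectory meets $D$ in consecutive steps, and $\tau|D$ determines the equations linking two cells of $D$. If these hold, we can extend $\tau$ arbitrarily and continue the bits along the trajectories. Hence local conditions define $Y$ on $D$, and $Y$ is avo for $C$.

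If $v$ is a good mirror, then $\alpha_{v+p} = 1$. This proves the first criterion. If $v-p$ is calm, then $\alpha_v = 0$. If also $\beta_{v+q} = 1$, then $v$ is not a mirror, and so $\beta_v = 1$. This proves the second, and the third is symmetric.
\end{proof}

We now move $Y$ to $G$. Let $K \leq G$, let $\theta : K \to \Z^2$ be a surjective homomorphism, and put $\Lambda_j = \theta(K \cap H_j)$. The factor $\Lambda_j/\Lambda_{j-1}$ is a quotient of a subgroup of $H_j/H_{j-1}$. So the rank increases at exactly two axes $j_1 < j_2$, and at these $\pi_j$ induces an embedding of the factor in $\Z$. Choose any $f_l \in \Lambda_{j_l} \setminus \Lambda_{j_l-1}$ for $l = 1,2$, and regard $Y$ as a subshift on $\Lambda = \langle f_1, f_2 \rangle$ using this basis.

Put $K_0 = \theta^{-1}(\Lambda)$. Let $\tilde Y$ consist of the points $y$ on $G$ such that, for each $g$, there is $y' \in Y$ with $y_{gk} = y'_{\theta(k)}$ for all $k \in K_0$. As $\ker\theta$ is finitely generated, $\tilde Y$ is an SFT computable from $Y$.

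\begin{lemma}
\label{lem:Transplant}
$\tilde Y$ is avo for all $s$-intervals, for every $s$.
\end{lemma}

\begin{proof}
The cosets of $K_0$ are independent, so only $C \cap K_0$ matters. If this set meets $\ker\theta$, a single cell determines $y_e$. Otherwise each set $\theta(K \cap \pi_j^{-1}(I_j))$ is a union of nontrivial cosets of $\Lambda_{j-1}$ in $\Lambda_j$. For $j \neq j_1, j_2$ it misses $\Lambda$, because $\Lambda \cap \Lambda_j = \Lambda \cap \Lambda_{j-1}$. For $j = j_l$ it meets $\Lambda$ in the vectors whose last nonzero coordinate is the $l$th and lies in a certain axis interval. Thus $\theta(C \cap K_0)$ is an inductive interval of $\Lambda$, and we lift a determining set given by Lemma~\ref{lem:Mirror}.
\end{proof}

The subshifts below have a track $y \in \tilde Y$, further tracks, and local rules. Call a configuration \emph{consistent} if its $y$-track is valid for $\tilde Y$, and it satisfies every instance of the rules whose cells all lie in its domain. By Lemma~\ref{lem:Transplant}, such a subshift is avo for an $s$-interval $C$ as soon as all consistent configurations on $C \cup \{e\}$ are valid.

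\subsection{The language}

Fix a high axis $i$ and put $t = t_i$. We call the cosets of $H_{i-1}$ \emph{layers}.

\begin{lemma}
\label{lem:Cone}
One can choose $K \leq H_{i-1}$, $\theta$, $f_1$, $f_2$, $L$ and a finite set $V \subset K$ containing $e$, so that the following holds for every rule. If $y \in \tilde Y$ and $\emptyset \neq A \subset G$ are such that $At^{-1}V \subset A$ and $y$ is good on $At^{-1}V$, then some $\tau$ obeys the rule everywhere.
\end{lemma}

\begin{proof}
Let $K$ be the largest nilpotent normal subgroup of $H_{i-1}$. It has Hirsch length at least $2$. Indeed, let $H'$ be the finite-index subgroup of $H_{i-1}$ given by Mal'cev's theorem. Either $[H',H']$ has Hirsch length at least $2$, or it is cyclic, and then its centralizer in $H'$ is nilpotent of index at most $2$. So the torsion-free abelianization $\eta : K \to \Z^r$ has $r \geq 2$. Write $\eta(tkt^{-1}) = M\eta(k)$ with $M \in \mathrm{GL}_r(\Z)$.

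Let $E \subset \R^r$ be the invariant subspace belonging to the eigenvalues of modulus at least $1$. It is nonzero since $|\det M| = 1$. It is not a rational line, for then its eigenvalue would be $\pm 1$ and $|\det M| < 1$. Hence some $u \in E$ has two rationally independent coordinates. Let $\theta_0$ be the projection to these coordinates, put $\theta = \theta_0\eta$, and choose $f_1, f_2$ as above.

The line $\R\theta_0(u)$ is irrational, so it is not horizontal in $\Lambda$. For large $L$ there is therefore a linear form $\psi$ vanishing on it, with $\psi(p) > 0 > \psi(q)$. Put $\mu = \max(\psi(p), -\psi(q))$. Choose $R \geq r$ such that every $v \in \Lambda$ with $|\psi(v)| \leq 2\mu$ is the $\theta_0$-image of a point of $\Z^r$ within distance $R$ of $E$. Choose $V$ such that $\eta(V)$ contains all integer vectors of norm at most $R + 1 + r\|M\|$.

Define increasing sets $\Gamma_0 = \{e\}$ and $\Gamma_{k+1} = t\Gamma_kt^{-1}V$, with union $\Gamma$. Let $E_0 = \{0\}$, and let $E_{k+1}$ be the sum of $ME_k$ and the unit ball of $E$. For $k \geq 1$, the set $\eta(\Gamma_k)$ contains all integer points within distance $R$ of $E_k$. This follows by induction from $\eta(\Gamma_{k+1}) = M\eta(\Gamma_k) + \eta(V)$, by rounding a point of $E_k$ to a nearest integer point.

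The set $\bigcup_k E_k$ is convex and symmetric. If it were not all of $E$, some nonzero form $\chi$ on $E$ would be bounded on it. Then $\sum_k \|\chi \circ M^k\| < \infty$, which is impossible since no eigenvalue on $E$ has modulus below $1$. So $\theta(\Gamma)$ contains the strip $\{v \in \Lambda : |\psi(v)| \leq 2\mu\}$.

Now let $y$ and $A$ be given, and translate so that $e \in A$. Then $y$ is good on $t^{-k}\Gamma_k$ for all $k \geq 1$, so a limit point of the $t^ky$ is good on $\Gamma$. This yields a point of $Y$ that is good where $|\psi| \leq 2\mu$, hence calm where $|\psi| \leq \mu$. If $\psi(v) > \mu$, then $\psi(v-p)$ and $\psi(v+q)$ are positive, and smaller than $\psi(v)$ by at least a fixed amount. By induction and Lemma~\ref{lem:Mirror}, $v$ is calm. The case $\psi(v) < -\mu$ is symmetric. So this point has no mirrors.
\end{proof}

Given a Wang tile set $T$, let $X_T$ consist of the pairs $(y, \phi)$, with $y \in \tilde Y$ and $\phi$ binary, such that for all $g$
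\begin{equation}
\label{eq:Flag}
\phi_g = 1 \implies \text{on $gt^{-1}V$, $\phi = 1$ and $y$ is good.}
\end{equation}

\begin{proposition}
\label{prop:Hard}
$X_T$ is an $\{s\}$-avoshift for every $s$ with $s_i = -1$, and $\phi = 1$ occurs in it if and only if $T$ tiles the plane. Hence, if all vectors of $S$ have the same sign at $i$, each of (2), (3), (4) and (6) fails.
\end{proposition}

\begin{proof}
If $T$ does not tile, Lemma~\ref{lem:Cone} gives $X_T = \tilde Y \times \{0^G\}$, which is avo for all signs.

Suppose $T$ tiles. An everywhere good $y$ with $\phi = 1^G$ is a point of $X_T$. Take a consistent configuration on $D = C \cup \{e\}$, for an $s$-interval $C$. Each coset of $H_i$ other than $H_i$ is contained in $D$ or disjoint from it. The set $D \cap H_i$ consists of a part of layer $0$ and consecutive full layers just below it. On the layers of $H_i$ below all of these, put $\phi = 1$ and make $y$ everywhere good. Elsewhere extend $y$ validly and put $\phi = 0$. The layers of $\tilde Y$ are independent, so this is a point of $X_T$.

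For the last claim, reverse axis $i$ if necessary so that the common sign is $-1$. Each of the four algorithms would decide whether $\phi = 1$ occurs: in (3) use the SFT forbidding it, in (4) use $H_0$, and in (6) use a one-element interval. But it is undecidable whether $T$ tiles \cite{Be66}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Statements (1) and (5) hold by Theorem~\ref{thm:One}. For the three items, by Proposition~\ref{prop:Balanced} it suffices to find balanced sets. A central series is a single central block, so $\{s,-s\}$ is balanced.

In general, take normal subgroups $N \leq G_0 \leq G$ with $N$ nilpotent, $G_0/N$ abelian and $G/G_0$ finite. Refine this chain so that $N$, $G_0/N$ and $G/G_0$ give central blocks. Then $s$, together with its reversal on the first block and its reversal on the second, forms a balanced set. For an arbitrary series, use one-axis blocks, and take $s$ and its $d$ reversals on a single axis.

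The remaining claims are Propositions~\ref{prop:Hard} and~\ref{prop:Central}.
\end{proof}

\begin{example}
\label{ex:Three}
For some series, three sign vectors are needed. Let $G = \Z^3 \rtimes \Z$, where $t_4$ acts by $-1$, with the standard series. The blocks $\{1,2,3\}$ and $\{4\}$ are central, so three vectors suffice for (2). Two vectors would have to differ on axes $3$ and $4$, by Proposition~\ref{prop:Hard}.

Take $X_T$ on $\Z^3$, and give its alphabet a cyclic group structure. Consider the SFT of pairs $(u,w)$ on $G$ with $(u_{gv} + w_{gvt_4})_{v \in \Z^3} \in X_T$ for all $g$. Fix a valid configuration on $\pi_4^{-1}(I_4)$. If $I_4 = \emptyset$, both tracks are unconstrained on $\Z^3$. If $1 \in I_4$, then $w|\Z^3$ is unconstrained, and $u|\Z^3$ ranges over $X_T$ minus a given configuration. If $-1 \in I_4$, the tracks exchange roles and $X_T$ is reflected. So this SFT is avo for $(s_3,s_4) = \pm(-1,1)$, and its language determines that of $X_T$. Starting from the reflection of $X_T$ covers $\pm(1,1)$. Thus (2) fails for every pair of sign vectors.
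\end{example}

\subsection{Recognizing avoshifts}

\begin{proposition}
\label{prop:NotRE}
If some assignment of signs to the non-free infinite axes does not extend to a vector of $S$, then (7) fails.
\end{proposition}

\begin{proof}
Take $s \in S$ agreeing with this assignment on a longest possible final segment of the axes, and let $i$ be the last axis where they differ. Then $i$ is not free, and every $s' \in S$ that agrees with $s$ after $i$ has $s'_i = s_i$. Reverse axes so that $s = (-1, \ldots, -1)$. Put $t = t_i$, and again call the cosets of $H_{i-1}$ layers.

We use a binary \emph{switch} track $\sigma^j$ for each infinite axis $j > i$. A cell $g$ is \emph{active} if $\sigma^j = 1$ at $gt_j^{-1}$ for all these $j$. Let $D = C \cup \{e\}$ for an $s'$-interval $C$ with $s' \in S$, and suppose all switches outside $D$ are $0$. If $H_i$ has an active cell, then $-1 \in I_j$ for all these $j$. By the choice of $s$ and $i$,
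\begin{equation}
\label{eq:Switch}
\text{either $H_i$ has no active cell, or $s'_i = -1$.}
\end{equation}
Let $C^*$ be the $s$-interval with the largest possible axis intervals on $i_1$ and on all axes after $i$, and with empty ones elsewhere. If all switches in $C^*$ are $1$, then all of $H_i$ is active.

\medskip
\emph{Case 1: $i$ is high.} Put $f = t_{i_1}$. To the tracks of $X_T$, add the switches and two tracks $w, z$ over $\Z_2^2$. Impose rules only at active cells $g$, namely \eqref{eq:Flag} and
\[ \phi_{gt^{-1}} = 0 \implies z_g = \Phi(w_{gt^{-1}}, w_{gft^{-1}}), \]
where $\Phi((a,b),(a',b')) = (a, ab + a'b')$. We claim that this SFT is an $S$-avoshift if and only if $T$ tiles. The latter is not semidecidable.

Suppose $T$ tiles, and take a consistent configuration on $D$. Set the missing switches to $0$. On cosets of $H_i$ contained in $D$, the rules then hold. On those disjoint from $D$, put $\phi = 0$ and $w = z = 0$. On $H_i$, by \eqref{eq:Switch}, either there are no rules to satisfy or $s'_i = -1$. In the second case, extend $(y,\phi)$ as in Proposition~\ref{prop:Hard}, extend $w$ arbitrarily, and define the missing values of $z$ by $\Phi$. The values of $z$ in the lowest layer of $D \cap H_i$, if there is one, are unconstrained because $\phi = 1$ below it. So the configuration is valid.

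Suppose $T$ does not tile. Whenever all of $H_i$ is active, Lemma~\ref{lem:Cone} forces $\phi = 0$ on it. Write $w_{f^kt^{-1}} = (a_k, b_k)$. The second components of $z$ at $f^{-m}, \ldots, f^{-1}$ then sum to $a_{-m}b_{-m} + a_0b_0$.

For $m \geq 2$, define two points $x, x'$ with the same $y$, with $\phi = 0$, all switches $1$, $w = 0$ off $\langle f \rangle t^{-1}$, and $z$ given by $\Phi$. In $x$, let $a_k = 0$ exactly for $k = -m$, and $b_k = 1$ exactly for $k > -m$. In $x'$, let $a_k = 0$ exactly for $k \in \{-m, 0\}$, and let all $b_k$ be $0$. On $C^*$ the two points differ only at $f^{-m}$. But $x|C^*$ forces $a_0b_0 = 1$, whereas $x'_e$ forces $a_0 = 0$. As $m$ is arbitrary, $C^*$ has no determining set.

\medskip
\emph{Case 2: $i = i_2$.} Let $j \geq i$ be least such that no nontrivial subgroup of $\langle t_{i_1} \rangle$ is normal in $H_j$. It exists because $i$ is not free. We have $j > i$, because $\langle t_{i_1} \rangle$ has finite index in $H_{i-1}$, and so contains a characteristic subgroup of finite index. Let $1 \neq Z \leq \langle t_{i_1} \rangle$ be normal in $H_{j-1}$.

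The elements $\gamma \in H_j$ with $\gamma^{-1}Z\gamma \cap Z \neq 1$ form a subgroup containing $H_{j-1}$, and this subgroup is proper. Otherwise the normal closure of $Z$ in $H_j$ would be a product of finitely many normal subgroups of $H_{j-1}$ commensurable with $Z$. Then $Z$ would have finite index in it, and would contain a nontrivial characteristic subgroup of it, contrary to the choice of $j$. Choose $\gamma$ outside the subgroup, taking $\gamma = t_j^{-1}$ if $j$ is infinite. Then $\gamma H_{j-1} \subset C^*$.

The normal subgroups $Z$ and $\gamma^{-1}Z\gamma$ of $H_{j-1}$ intersect trivially, so they generate a group $K \cong \Z^2$. Construct $\tilde Y$ with $\theta$ the identity of $K$, with $f_1 \in Z$ and $f_2 \in \gamma^{-1}Z\gamma$, and with $L = 3$. We may assume that $f = \gamma f_2 \gamma^{-1}$ is a positive power of $t_{i_1}$.

The rule will simulate a Turing machine $\mathcal{M}$ on the empty tape, in the usual way. A start symbol emits two markers at unit speed, which lay down blank tape between them. On halting, the head returns to its initial column and stays there as a halt symbol. We use two properties of this rule.
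\begin{itemize}
\item If start is at $(0,0)$, halt is at $(0,m)$, and the rule holds on the diamond $|v_1| \leq \min(v_2, m - v_2)$, then $\mathcal{M}$ halts.
\item If $\mathcal{M}$ halts, then some $\tau$ obeys the rule everywhere, has start only at $(0,0)$, and has halt at $(0,m)$ for all large $m$.
\end{itemize}

Our SFT has the track $y$, the switches, a track $c$ over $\{0,1,2\}$, and tracks $w, z$ over $\Z_2$. Call $g$ \emph{live} if it is active, and if $y$ is good and $c \neq 0$ on $g\gamma([-6,6] \times [-9,9])$, with coordinates taken in $\Lambda$. At live cells we require
\begin{equation}
\label{eq:Linear}
z_g = \lambda_g w_{gt^{-1}} + \rho_g w_{gft^{-1}}.
\end{equation}
Here $\lambda_g = 0$ if $y$ has start at $g\gamma$, and $\rho_g = 0$ if $y$ has halt at $g\gamma$ and $c_{g\gamma} = 2$. All other coefficients are $1$. We claim that this SFT is an $S$-avoshift if and only if $\mathcal{M}$ does not halt.

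Suppose $\mathcal{M}$ does not halt. If $g, gf, \ldots, gf^m$ are live, then $y$ is good on $g\gamma([-6,6] \times [-9,m+9])$. In these coordinates, Lemma~\ref{lem:Mirror} shows that it is calm on $[-3,3] \times [-9,m+6]$. By induction on $|v_1|$, it is calm wherever $|v_1| - 6 \leq v_2 \leq m + 6 - |v_1|$. So the rule holds on the diamond, and $\lambda_g = \rho_{gf^m} = 0$ is impossible.

It follows that the right-hand sides of \eqref{eq:Linear} are linearly independent. Indeed, in a vanishing finite sum of them, a maximal run $g, gf, \ldots, gf^m$ of indices would have $\lambda_g = \rho_{gf^m} = 0$. By compactness, the equations can be solved for $w$, whatever the values of $z$.

Now take a consistent configuration on $D$. Extend $y$, and set the missing switches and values of $c$ to $0$. This fixes the live cells and their coefficients. Cosets other than $H_i$ are treated as in Case 1. If $H_i$ has a live cell, then $s'_i = -1$ by \eqref{eq:Switch}. Solve the equations at the live cells of the lowest layer of $D \cap H_i$, if there is one, by choosing $w$ on the layer below it. Extend $w$ arbitrarily, and define the missing values of $z$ so that \eqref{eq:Linear} holds. So the configuration is valid.

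Suppose finally that $\mathcal{M}$ halts, and let $m$ be large. Set all switches to $1$. Let $y$ be good on $\gamma\Lambda$, with its only start there at $\gamma(0,-m)$ and with halt at $\gamma$. Let $c$ be $2$ at $\gamma$, $1$ on the rest of $\gamma\Lambda$, and $0$ elsewhere. The restriction of these data to $C^*$ forces $\sum_{k=-m}^0 z_{f^k} = 0$.

We complete the data to two points. One has $w = z = 0$. The other has $w = 1$ exactly at the cells $f^kt^{-1}$ with $-m < k \leq 0$, and $z = 1$ exactly at $f^{-m}$ and $e$. Their restrictions to $C^*$ differ only at $f^{-m}$, and force different symbols at $e$. So $C^*$ has no determining set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Full}]
If the sign condition holds, Proposition~\ref{prop:Recognize} gives (4), (6) and (7). Lemma~\ref{lem:OnPyramid} then gives (2) and (3), and Theorem~\ref{thm:One} gives (1) and (5). If it does not hold, (7) fails by Proposition~\ref{prop:NotRE}.
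\end{proof}

\section{Discussion and future work}
\label{sec:Discussion}

Our algorithms are safe in the sense of \cite{Sa24}: on an SFT outside the promised class they may run forever, but any answer they give is correct. This matters because, on $\Z^d$ with $d \geq 4$, the $\{s,-s\}$-avoshifts have uniformly decidable languages without being recursively enumerable. In particular, they form a strictly larger class than the avoshifts of \cite{Sa24}.

Theorem~\ref{thm:Full} covers all series, but for (2)--(4) alone we have an exact criterion only for central ones. In general, balance is sufficient, and the presence of both signs on each high axis is necessary. Example~\ref{ex:Three} shows that the necessary condition is not always sufficient, so a general criterion must involve the action of later axes on earlier ones.

Nonempty avoshifts for the convex subsets of $\Z^d$ have periodic points \cite{Sa25}. We do not know whether this remains true for $\{s\}$-avoshifts, or for $\{s,-s\}$-avoshifts, when $d \geq 3$.

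\end{document}
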